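\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{~$\dashv$\medskip}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\LL{\mathbf{L}}
\def\C{\mathcal{C}}
\def\Fr{\mathtt{Fr}}
\def\Th{\mathtt{Th}}
\def\FD{\mathtt{FD}}
\def\MD{\mathtt{MD}}
\def\CO{\mathtt{CO}}
\def\code{\mathtt{code}}
\def\one{\mathtt{one}}
\def\sep{\mathtt{sep}}
\def\run{\mathtt{run}}
\def\tile{\mathtt{tile}}
\def\first{\mathtt{first}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\begin{document}
\title{Independence of the three problems of modal correspondence theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that first-order definability, modal definability and correspondence are algorithmically independent: each of the eight ways of being decidable or undecidable occurs in the class of frames of a finitely axiomatizable normal modal logic.
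This refutes a conjecture of Balbiani and Tinchev.
The conjecture fails even for a Sahlqvist logic, and modal definability can be decidable while first-order definability is as hard as full second-order logic.
\end{abstract}
Correspondence Theory. First-order definability. Modal definability. Undecidability.

\section{Introduction}

A modal formula and a first-order sentence correspond in a class of frames when they single out the same members of it.
Every class of frames thus carries three decision problems.
First-order definability ($\FD$) asks whether a given modal formula has a correspondent.
Modal definability ($\MD$) asks the same of a given sentence.
Correspondence ($\CO$) asks whether a given formula and a given sentence correspond.
These are the basic algorithmic questions of Correspondence Theory~\cite{vB}.

For the class of all frames, Chagrova showed that none of the three is decidable~\cite{Ch,CC06}; see~\cite{CC95,BCY} for finite frames.
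For the frames of $\mathbf{S5}$, all three are decidable~\cite{BT06,BT25}.
For the frames of $\mathbf{K5}$, only $\FD$ is~\cite{BGT}.
Balbiani and Tinchev~\cite{BT25} classified all extensions of $\mathbf{K5}$ and found that each behaves like $\mathbf{S5}$ or like $\mathbf{K5}$, according to whether the first-order theory of its frames is decidable.
Their general method for proving $\MD$ undecidable~\cite{BT17} is also a reduction from that theory.

These results suggest a hierarchy in which $\FD$ is the easiest problem, while $\MD$ and $\CO$ go together.
At the end of~\cite{BT25}, Balbiani and Tinchev conjecture that no modal logic has a class of frames in which $\MD$ is decidable and $\FD$ is not.
The general question is: which implications hold between the decidability of the three problems?

We prove that there are none.
For every subset of $\{\FD,\MD,\CO\}$, there is a finitely axiomatizable normal logic, with a single box, for whose frames exactly the problems in that subset are undecidable (Theorem~\ref{thm:eight}).
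In all eight cases the first-order theory of the frames is decidable, so it is not the source of the undecidability.

One may then try to save the conjecture, either by restricting it to elementary classes or by asking only that $\FD$ be not much harder than $\MD$.
Neither repair works.
There is a counterexample axiomatized by finitely many Sahlqvist formulas (Theorem~\ref{thm:sahlqvist}).
There is another in which $\FD$ is equivalent to second-order validity, the highest complexity possible for a finitely axiomatizable logic (Theorem~\ref{thm:gap}).

Sections~\ref{sec:prelim} and~\ref{sec:problems} collect the tools.
Section~\ref{sec:codes} shows that we may work with several relations and the universal modality.
Sections~\ref{sec:quadrant}--\ref{sec:interleaved} build three classes, in each of which exactly one problem is undecidable.
Sections~\ref{sec:actions} and~\ref{sec:cubes} build the two further counterexamples.
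The theorems are assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{First-order logic}
We write $X\equiv_qY$ if $X$ and $Y$ satisfy the same sentences of quantifier depth at most $q$.
For a finite relational vocabulary, the number of $\equiv_q$-classes has a computable bound and each class is defined by a sentence.
The relation $\equiv_q$ is preserved by disjoint unions, and also by discarding all but $q$ of a family of isomorphic summands~\cite{EF}.
A sentence about a disjoint union of $n$ structures is effectively equivalent to a Boolean combination of sentences about the summands~\cite{FV}.

We use Hanf's theorem in the following form~\cite[Section~2.4]{EF}.
Suppose that all balls of radius $3^q$ in the Gaifman graphs of $X$ and $Y$ have fewer than $e$ points.
If each isomorphism type of pointed ball of that radius occurs equally often in $X$ and $Y$, or more than $qe$ times in both, then $X\equiv_qY$.

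\paragraph{Words and tiles}
On finite words, monadic second-order (MSO) formulas are effectively equivalent to finite automata (B\"uchi, Elgot, Trakhtenbrot).
It is decidable whether a regular language is first-order definable from the order and the letters (Sch\"utzenberger, McNaughton and Papert).
See~\cite{Thomas} for both results.

It is undecidable whether a finite set of Wang tiles can tile $\Z^2$~\cite{Berger}.
By compactness, it tiles $\Z^2$ if and only if it tiles $\N^2$.

\paragraph{Post pairs}
The {\it $n$-truncation} of a word consists of its first $n$ letters, or of the whole word if it is shorter.
Let $\Sigma$ be a finite alphabet containing $\#$, and let $I=(\Sigma\setminus\{\#\})^*\#$.
Given a finite set $\Pi$ of pairs of non-empty words and $c\in I$, a {\it $c$-pair} is a pair $(x_1\cdots x_m,\ c\,y_1\cdots y_m)$ with $m\geq0$ and all $(x_i,y_i)$ in $\Pi$.

\begin{lemma}\label{lem:post}
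There are $\Sigma$, $\Pi$ and recursively inseparable sets $I_+,I_-\subseteq I$ such that
\begin{enumerate}
\item if $c\in I_+$, then some $c$-pair consists of two equal words;
\item if $c\in I_-$, then there is $n$ such that the two words of every $c$-pair have different $n$-truncations.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply the textbook reduction to Post's problem~\cite[Section~5.2]{Sipser} to a deterministic Turing machine whose accepted and rejected inputs are recursively inseparable.
We assume that it never moves off the left end of its tape.
Let $I_+$ and $I_-$ consist of its initial configurations, followed by $\#$, on accepted and on rejected inputs.

Below, $a,b,d$ are tape letters, $0$ is the blank, $s,t$ are states and $f$ is the accepting state.
The set $\Pi$ contains $(sa,bt)$ for each move to the right and $(dsa,tdb)$ for each move to the left.
It also contains $(a,a)$, $(\#,\#)$, $(\#,0\#)$, $(af,f)$, $(fa,f)$ and $(f\#\#,\#)$.
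An accepting run, followed by the erasure of the tape, gives (1).

Let $c\in I_-$.
Call a sequence of pairs consistent if one word of its $c$-pair is a prefix of the other.
Along a consistent sequence, the second word spells the successive configurations of the run, with at most one blank added at each step, and it contains one more $\#$ than the first word.
No first component of a pair contains the rejecting state.
Hence consistent sequences have bounded length, and their two words are different.
Every other sequence has an inconsistent initial part of bounded length.
This gives (2).
\end{proof}

Separation by a bounded prefix of a halting computation is a device from the theory of regular separability~\cite{SW,Kop}.

Fix $\Sigma$, $\Pi$, $I_+$ and $I_-$ as in the lemma, and let $\Sigma'=\{a':a\in\Sigma\}$ be a disjoint copy of $\Sigma$.
For a word $w$, let $u(w)$ be the word formed by its letters from $\Sigma$.
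Let $v(w)$ be the word formed by its letters from $\Sigma'$, with the primes removed.
Put
$$Z_{=}=\{aa':a\in\Sigma\}^+,\qquad Z_c=c'\{xy':(x,y)\in\Pi\}^*,\qquad Z=Z_=\cup\bigcup_{c\in I}Z_c.$$
The language $Z$ is regular.
The pairs $(u(z),v(z))$ with $z\in Z_c$ are exactly the $c$-pairs.
Each $Z_c$ is disjoint from $Z_=$, because its words begin with a primed letter.

\section{Definability problems}\label{sec:problems}

\paragraph{Frames and structures}
Modal formulas, frames and normal logics have one modality~\cite{BRV}.
The class of frames validating a logic $\LL$ is $\Fr(\LL)$, and the first-order theory of a class $\C$ is $\Th(\C)$.

A {\it structure} is a non-empty set $X$ with binary relations $R_1,\ldots,R_k$.
A {\it $U$-formula} is a polymodal formula with a box $[R_i]$ for each relation and a box $[U]$ for $X\times X$.
Validity of $U$-formulas is preserved by surjective bounded morphisms.
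A {\it $U$-class} is the class of all structures validating some single $U$-formula.
Classes are taken up to isomorphism.
We treat a unary predicate $P$ as a relation included in the identity, and abbreviate $\dia P\top$ to $P$.

A formula $\varphi$ and a sentence $A$ {\it correspond} in a class $\C$ if $\varphi$ is valid in exactly those members of $\C$ that satisfy $A$.
This defines the problems $\FD(\C)$, $\MD(\C)$ and $\CO(\C)$.
We use modal formulas for classes of frames and $U$-formulas for $U$-classes.
As in~\cite{BT25}, a definition is always a single formula or a single sentence.

\paragraph{Expressible conditions}
Validity expresses the following conditions.
\begin{center}
\begin{tabular}{ll}
$R$ is included in the identity & $\dia Rp\to p$\\
$R$ is serial & $\dia R\top$\\
$R$ is a partial function & $\dia Rp\to[R]p$\\
$S$ is the converse of $R$ & $p\to[R]\dia Sp\wedge[S]\dia Rp$\\
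$R$ has no infinite path and no cycle & $[U](p\to\dia Rp)\to\neg p$\\
at most $n$ points satisfy $\theta$ & $\neg\bigwedge_{i=0}^{n}\dia U(\theta\wedge p_i\wedge\bigwedge_{j<i}\neg p_j)$
\end{tabular}
\end{center}
In the last line, $\theta$ is variable-free.

We also use propositional variables as names, following~\cite{GG}.
Suppose that a formula $\one(q)$ holds, at any point, exactly when $q$ denotes a singleton.
Then a universal sentence $\forall x_1\ldots\forall x_n\theta$ is expressed by $\bigwedge_i\one(q_i)\to\hat\theta$.
Here $\hat\theta$ replaces $R(x_i,x_j)$ by $\dia U(q_i\wedge\dia Rq_j)$, replaces $x_i=x_j$ by $\dia U(q_i\wedge q_j)$, and replaces $x_i\in p$ by $\dia U(q_i\wedge p)$.

\begin{lemma}\label{lem:sum}
Let $\C_1$ and $\C_2$ be $U$-classes with decidable theories.
There is a $U$-class with decidable theory for which each of $\FD$, $\MD$ and $\CO$ is decidable if and only if it is decidable for both $\C_1$ and $\C_2$.
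\end{lemma}
\begin{proof}
After adding empty relations, the two classes have the same vocabulary.
Let $\gamma_1$ and $\gamma_2$ define them, and let $T$ be a new predicate.
Take the class defined by $([U]T\wedge\gamma_1)\vee([U]\neg T\wedge\gamma_2)$.
Its two parts are distinguished both by a variable-free formula and by a sentence.
So a formula or a sentence has a correspondent if and only if it has one in each part, and a pair corresponds if and only if it does so in each part.
Conversely, an instance for one part extends to the whole class by making it true on the other part.
\end{proof}

\section{Codes}\label{sec:codes}

In this section, we pass from $U$-classes to logics with one modality.
The encoding is a variant of Thomason's simulation~\cite{Th1,KW}.
We must control all frames of the resulting logic, including those that are not rooted, because a sentence can see a whole frame.

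Let $X$ be a structure with $k$ relations, and put $R_0=X\times X$.
The frame $\code(X)$ has points $(x,i)$ and $m_i$, for $x\in X$ and $0\leq i\leq k$.
Its arrows are
$$m_{i+1}\to m_i,\qquad(x,i)\to m_i,\qquad(x,i)\to(x,j)\ \text{ if }i\neq j,\qquad(x,i)\to(y,i)\ \text{ if }xR_iy.$$
Let $M_i$ be the subframe generated by $m_i$.
For $0\leq i\leq k$, put
$$\delta_i=\Diamond^i\top\wedge\Box^{i+1}\bot,\qquad\sigma_i=\Diamond^{k+1}\top\wedge\Diamond\delta_i,\qquad\dia i\varphi=\Diamond(\sigma_i\wedge\varphi),$$
and let $[i]$ be the dual of $\dia i$.
In any frame, the points satisfying $\delta_i$ are the {\it markers of level $i$}, and those satisfying $\sigma_i$ form {\it layer $i$}.
Let $\LL_0$ be the normal logic with the following axioms:
\begin{enumerate}
\item exactly one of $\delta_0,\ldots,\delta_k,\sigma_0,\ldots,\sigma_k$ holds;
\item $\delta_i\wedge\Diamond p\to\Box p$;
\item $\sigma_i\to\dia j\top$ and $\sigma_i\wedge p\to[j][i]p$, for $i\neq j$;
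\item $\sigma_i\wedge\dia j\dia lp\to\dia lp$, for distinct $i,j,l$;
\item $\sigma_0\wedge p\to\dia0p$ and $\sigma_0\wedge\dia0p\to[0]\dia0p$;
\item $\sigma_0\wedge\dia i\dia i\dia0p\to\dia0p$, for $i\geq1$;
\item $\Diamond^a(\delta_i\wedge p)\to\Box^b(\delta_i\to p)$, for $a,b\leq k+4$.
\end{enumerate}

\begin{lemma}\label{lem:shape}
The rooted frames of $\LL_0$ are the $M_i$ and the codes of structures.
In any frame of $\LL_0$, two distinct point-generated subframes that are codes have only markers in common.
\end{lemma}
\begin{proof}
The listed frames validate the axioms.
Conversely, consider a frame of $\LL_0$.
By (2), a marker of level $i$ generates a copy of $M_i$.
By (1), (3) and (4), the other points split into groups containing one point of each layer, and two points of different layers are joined by an arrow exactly when they lie in the same group.
By (5), the arrows inside layer $0$ form an equivalence relation.

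Let $X$ be an equivalence class.
For $x\in X$, write $(x,i)$ for the point of layer $i$ in the group of $x$, and call the set of all these points the {\it body} of $X$.
By (6), an arrow leaving the body ends in a marker.
Each point of the body therefore generates the body together with some markers, and it reaches all of them in at most $k+4$ steps.
By (7), there is just one such marker of each level.
By (1), the point $(x,i)$ sees the one of level $i$ and no other.
So the generated subframe is $\code(X)$, where $xR_iy$ means $(x,i)\to(y,i)$.
Distinct classes have disjoint bodies.
\end{proof}

Thus a frame of $\LL_0$ is a forest of markers with any number of bodies attached to each marker of level $k$.
Every frame of this form validates $\LL_0$.
We say that the structures coded by its bodies {\it occur} in it.

\begin{lemma}\label{lem:trans}
\begin{enumerate}
\item From a $U$-formula $\varphi$ one can compute a modal formula $\varphi\dn$ that is valid in a frame of $\LL_0$ if and only if $\varphi$ is valid in all structures occurring in it.
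\item From a modal formula $\psi$ one can compute a $U$-formula $\psi\up$ that is valid in $X$ if and only if $\psi$ is valid in $\code(X)$.
\item There are computable translations $B\mapsto B\dn$ and $A\mapsto A\up$ of sentences with the same two properties.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replace $\dia U$ by $\dia0$ and $\dia{R_i}$ by $\dia i\dia i\dia0$, and put the result under the hypothesis $\sigma_0$.

(2) Fix a valuation $\nu$ of the variables of $\psi$ on $M_k$.
Define $\chi^{\nu,i}$ for the subformulas $\chi$ of $\psi$ by $p^{\nu,i}=p_i$, by commutation with the Boolean connectives, and by
$$(\Diamond\chi)^{\nu,i}=\dia{R_i}\chi^{\nu,i}\vee\bigvee_{j\neq i}\chi^{\nu,j}\vee\varepsilon.$$
Here $\dia{R_0}$ is $\dia U$, and $\varepsilon$ is $\top$ or $\bot$ according to the truth of $\chi$ at $m_i$ under $\nu$.
If $p_i$ records the value of $p$ on layer $i$, then $\chi^{\nu,i}$ holds at $x$ exactly when $\chi$ holds at $(x,i)$.
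Let $\psi\up$ be $\bigwedge_{\nu,i}\psi^{\nu,i}$ if $M_k\models\psi$, and $\bot$ otherwise.

(3) The structure $X$ is uniformly definable in $\code(X)$, on layer $0$.
The subframe generated by a point is definable from that point, being reached in $k+4$ steps.
This gives $B\dn$.
The frame $\code(X)$ consists of $k+1$ copies of $X$ and $k+1$ further points, with arrows defined without quantifiers.
Splitting each quantifier into cases gives $A\up$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\C$ be a $U$-class with decidable theory, defined by $\gamma$, and let $\LL=\LL_0\oplus\gamma\dn$.
Then $\Th(\Fr(\LL))$ is decidable.
Each of $\FD$, $\MD$ and $\CO$ is decidable for $\Fr(\LL)$ if and only if it is decidable for $\C$.
Moreover, $\varphi\mapsto\varphi\dn$ and $\psi\mapsto\psi\up$ reduce $\FD(\C)$ and $\FD(\Fr(\LL))$ to each other.
\end{proposition}
\begin{proof}
The frames of $\LL$ are the frames of $\LL_0$ in which only members of $\C$ occur.

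Let $A$ be a sentence of depth $q\geq1$, and consider such a frame.
Replace each occurring structure by a fixed representative in $\C$ of its $\equiv_q$-class.
Then, from level $k$ down to level $0$, keep at most $q$ isomorphic copies among the bodies or subtrees attached to each marker.
Finally, keep at most $q$ isomorphic copies of each connected component.
These steps preserve $\equiv_q$: the second player of the Ehrenfeucht--Fra\"\i ss\'e game plays separately in each body, and answers a fresh copy by a fresh copy.
The number of markers and bodies that remain has a computable bound.
For each of the finitely many possible arrangements, $A$ is effectively a Boolean combination of sentences about the occurring structures.
These structures range independently over $\C$.
Hence $\Th(\Fr(\LL))$ is decidable.

By Lemma~\ref{lem:trans}, if $\varphi$ and $B$ correspond in $\C$, then $\varphi\dn$ and $B\dn$ correspond in $\Fr(\LL)$.
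If $\psi$ and $A$ correspond in $\Fr(\LL)$, then $\psi\up$ and $A\up$ correspond in $\C$.
Translating down and then up gives an equivalent formula or sentence.
So the downward translations reduce each problem for $\C$ to the same problem for $\Fr(\LL)$.

For the converse reductions, call $A$ {\it local} if, in $\Fr(\LL)$, it is equivalent to the sentence ``every point-generated subframe satisfies $A$''.
Locality is decidable by the first part of the proof.
Every modally definable sentence is local.
We have the following three equivalences.
\begin{itemize}
\item $\psi$ is first-order definable in $\Fr(\LL)$ if and only if $\psi\up$ is first-order definable in $\C$.
Indeed, if $B$ corresponds to $\psi\up$, then $\psi$ corresponds to the conjunction of $B\dn$ with the sentences ``there is no marker of level $i$'', for those $i$ with $M_i\not\models\psi$.
\item $A$ is modally definable in $\Fr(\LL)$ if and only if $A$ is local and $A\up$ is modally definable in $\C$.
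Indeed, if $A$ is local and $\varphi$ corresponds to $A\up$, then $A$ corresponds to $\varphi\dn\wedge\bigwedge\{\neg\delta_i:M_i\not\models A\}$.
\item $\psi$ and $A$ correspond in $\Fr(\LL)$ if and only if $A$ is local, they agree on $M_0,\ldots,M_k$, and $\psi\up$ and $A\up$ correspond in $\C$.
\end{itemize}
These give the remaining reductions.
\end{proof}

\section{The quadrant}\label{sec:quadrant}

In this section, only correspondence is made undecidable.
Let $\C_{\CO}$ consist of the single structure $\N^2$, with the horizontal and vertical successor functions $H,V$ and their converses $H^-,V^-$.

For a finite set $\tau$ of Wang tiles, let $\tile_\tau$ be the $U$-formula saying that every point satisfies exactly one of the variables $p_t$, $t\in\tau$, and that tiles match along $H$ and $V$.

\begin{proposition}\label{prop:CO}
$\C_{\CO}$ is a $U$-class with decidable theory.
In it, every formula and every sentence has a correspondent, but $\CO$ is undecidable.
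\end{proposition}
\begin{proof}
Require that $H$ and $V$ be total functions with $\dia H\dia Vp\to\dia V\dia Hp$, that their converses be partial functions, and that $H^-\cup V^-$ have no infinite path and no cycle.
Require also that at most one point satisfy $[H^-]\bot\wedge[V^-]\bot$, and add the axioms
$$[H^-]\bot\to[V][H^-]\bot,\qquad[V^-]\bot\to[H][V^-]\bot.$$
The quadrant meets these conditions.
In any structure meeting them, going backwards from a point ends in the unique origin $o$.
So every point has the form $H^iV^j(o)$.
Exactly $i$ steps along $H^-$ and exactly $j$ steps along $V^-$ are possible from this point, so $i$ and $j$ are unique.
Hence the structure is the quadrant.

Its theory is decidable because it is definable in Presburger arithmetic.
In a class with one member, every formula corresponds to a true or a false sentence, and every sentence corresponds to $\top$ or $\bot$.
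Finally, $\neg\tile_\tau$ corresponds to $\forall x\,(x=x)$ if and only if $\tau$ does not tile $\N^2$.
\end{proof}

\section{Spaced words}\label{sec:spaced}

In this section, only first-order definability is made undecidable.
We interleave two words in such a way that formulas can read the interleaving and sentences, in general, cannot.

Let $w$ be a word over $\Sigma\cup\Sigma'\cup\{\bullet\}$, and let $\bar w$ be $w$ with the spacers $\bullet$ erased.
The structure $W(w)$ consists of the positions of $w$, with a predicate for each letter, the successor relation $S$, its converse $S^-$, and two more relations $N$ and $N'$.
The relation $N$ leads from each position with a letter of $\Sigma$ to the next such position, and $N'$ does the same for $\Sigma'$.
The order of the positions is not in the vocabulary.
Let
$$\C_{\FD}=\{W(w):\bar w\in Z\}.$$
We write $\first$ for $[S^-]\bot$.

\begin{lemma}\label{lem:spaced}
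$\C_{\FD}$ is a $U$-class.
In it, every MSO property of $w$ is effectively expressed by a $U$-formula.
\end{lemma}
\begin{proof}
Require that $S$ and $S^-$ be converse partial functions without infinite paths or cycles, that each point carry exactly one letter, and that at most one point satisfy $\first$.
Then $S$ and the letters form a finite non-empty word $w$.

For an MSO formula $\mu(\bar p)$ about words, let $\run_\mu(\bar p,\bar q)$ say that the fresh variables $\bar q$ describe an accepting run of an automaton for $\mu$.
This is a $U$-formula of the form $[U]\chi$, and $\mu(\bar p)$ holds if and only if $\run_\mu$ holds for some value of $\bar q$.
An MSO sentence $\mu$ is therefore expressed by the validity of $\neg\run_{\neg\mu}$.
In particular, we can require $\bar w\in Z$.

Let $\mu(p,p')$ say that $p'$ is the preimage of $p$ under the intended relation $N$.
The axiom $\run_\mu\to(p'\leftrightarrow\dia Np)$ holds exactly when $N$ is the intended relation.
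The same applies to $N'$.
\end{proof}

\begin{proposition}\label{prop:FD}
For $\C_{\FD}$, the theory, $\MD$ and $\CO$ are decidable, and $\FD$ is undecidable.
\end{proposition}
\begin{proof}
Both the truth of a sentence and the validity of a $U$-formula in $W(w)$ are effectively MSO properties of $w$.
So the theory and $\CO$ are decidable.
By Lemma~\ref{lem:spaced}, every sentence is modally definable.

For $c\in I$, compute a formula $\varphi_c$ that is valid in $W(w)$ exactly when $\bar w\in Z_c$.
We show that $\varphi_c$ is first-order definable for $c\in I_-$ and is not for $c\in I_+$.
Since these sets are recursively inseparable, the result follows.

{\bf Case $c\in I_-$.}
Take $n$ from Lemma~\ref{lem:post}, and let $\bar w\in Z$.
We claim that $\bar w\in Z_c$ if and only if $v(w)$ begins with $c$ and the $n$-truncations of $u(w)$ and $v(w)$ differ.
The forward implication is the choice of $n$.
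Conversely, the second condition excludes $Z_=$, so $\bar w\in Z_d$ for some $d\in I$.
Both $c$ and $d$ are the prefix of $v(w)$ ending at its first $\#$, so $c=d$.
The two conditions are first-order, because the first letters of $u(w)$ and $v(w)$ can be read along $N$ and $N'$.

{\bf Case $c\in I_+$.}
Choose $z_1\in Z_c$ with $u(z_1)=v(z_1)$, and let $z_2\in Z_=$ have the same two projections.
Fix $q$, put $r=3^q$ and take $n>2r+1$.
Obtain $w_i$ from $z_i$ by inserting $2n$ spacers between consecutive letters and at both ends.
Then $\varphi_c$ is valid in $W(w_1)$ and not in $W(w_2)$.

Cut the edge in the middle of each run of spacers.
What remains depends only on the two projections, so the cut structures are isomorphic, with endpoints of cuts matched to endpoints of cuts.
This isomorphism preserves the types of the balls of radius $r$ in the uncut structures.
Indeed, a ball containing an endpoint of a cut is a path of $2r+1$ spacers pointed at its middle, and the other balls are unaffected by the cuts.
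By Hanf's theorem, $W(w_1)\equiv_qW(w_2)$.
As $q$ was arbitrary, $\varphi_c$ has no correspondent.
\end{proof}

\section{Interleaved words}\label{sec:interleaved}

In this section, only modal definability is made undecidable.
Sentences will now see the interleaving.
However, when the two words are equal, a bounded morphism will fold one onto the other.

Let $z$ be a word over $\Sigma\cup\Sigma'$ with $u(z)$ and $v(z)$ non-empty.
Its unprimed positions form one {\it track} and its primed positions form another.
The structure $D(z)$ consists of the positions of $z$, with
\begin{itemize}
\item a predicate for each $a\in\Sigma$, true where the letter is $a$ or $a'$;
\item the order $<$ inside each track, its successor relation $S$, and the converse $S^-$;
\item the relation $R$, where $xRy$ if $y$ is unprimed or $x$ precedes $y$ in $z$;
\item the relation $R'$, where $xR'y$ if $y$ is primed or $x$ precedes $y$ in $z$.
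\end{itemize}
For $s\in\Sigma^+$, the structure $E(s)$ has a single track spelling $s$, and in it $R$ and $R'$ are the total relation.
Let $\C_{\MD}$ consist of all $D(z)$ and all $E(s)$.

\begin{lemma}\label{lem:inter}
$\C_{\MD}$ is a $U$-class.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:spaced}, require that $S$, $S^-$ and the letters form finite words, but now allow at most two first points.
The axiom $\dia{<}p\leftrightarrow\dia S(p\vee\dia{<}p)$ makes $<$ the transitive closure of $S$.
Add the axiom
$$[R]p\to\dia U(\first\wedge p\wedge[<]p)$$
and its analogue for $R'$.
They say that each point sees a whole track through $R$ and a whole track through $R'$.
If there is only one track, the structure is therefore some $E(s)$.

The formula
$$\sep(p)=\dia Up\wedge\dia U\neg p\wedge[U]\bigl((p\to[S]p)\wedge(\neg p\to[S]\neg p)\bigr)$$
says that there are two tracks and that $p$ is one of them.
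Under this hypothesis, singletons are characterized by
$$\one(q)=\dia Uq\wedge[U](q\to[<]\neg q)\wedge\bigl([U](q\to p)\vee[U](q\to\neg p)\bigr).$$
So we can impose any universal sentence under the hypothesis $\sep(p)$.
We impose that $R\cap R'$ be a strict linear order containing $<$.
We also impose that $X\times P\subseteq R$ and $X\times(X\setminus P)\subseteq R'$ hold for $P=p$ or for $P=X\setminus p$.
A disjunction of universal sentences is universal, so this is allowed.
The two-track structures meeting these conditions are exactly the $D(z)$.
\end{proof}

\begin{proposition}\label{prop:MD}
For $\C_{\MD}$, the theory, $\FD$ and $\CO$ are decidable, and $\MD$ is undecidable.
\end{proposition}
\begin{proof}
The structures $D(z)$ and $E(s)$ are first-order definable in the ordered words $z$ and $s$.
Hence the theory and $\CO$ are decidable, as before.

The converse definitions exist too: in $D(z)$, the order of $z$ is $R\cap R'$, and $y$ is unprimed if and only if $yRy$.
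The sentence saying that $R$ is total separates the $E(s)$ from the $D(z)$.
So $\varphi$ is first-order definable in $\C_{\MD}$ if and only if the two regular languages $\{z:D(z)\models\varphi\}$ and $\{s:E(s)\models\varphi\}$ are first-order definable.
Thus $\FD$ is decidable.

Let $c\in I$, and surround words by end markers.
A word belongs to $Z_c$ if and only if it meets two conditions.
It begins with $c'$, followed by an unprimed letter or by the end.
And at every unprimed letter that follows a primed one there begins some $xy'$ with $(x,y)\in\Pi$, again followed by an unprimed letter or by the end.
Hence $Z_c$ is described by a finite, computable list of forbidden factors.
In particular, we can compute a sentence $A_c$ that is true exactly in the $D(z)$ with $z\in Z_c$.
It suffices to show that $A_c$ is modally definable for $c\in I_-$ and is not for $c\in I_+$.

{\bf Case $c\in I_+$.}
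Take $z\in Z_c$ with $u(z)=v(z)=s$, and map both tracks of $D(z)$ isomorphically onto the track of $E(s)$.
This is a surjective bounded morphism.
The back conditions for $R$ and $R'$ hold because every point sees a whole track.
Since $D(z)\models A_c$ and $E(s)\not\models A_c$, the sentence $A_c$ is not modally definable.

{\bf Case $c\in I_-$.}
Take $n$ from Lemma~\ref{lem:post}.
Reading from the first points along $S$, a variable-free formula $\theta$ can say that there are two tracks with different $n$-truncations.
It is false in every $E(s)$ and true in $D(z)$ whenever $z\in Z_c$.

It remains to express $z\in Z_c$ among the structures $D(z)$.
The hypothesis
$$\sep(p)\wedge\one(q_0)\wedge\dia U(q_0\wedge p\wedge\dia Rq_0)$$
is satisfiable in $D(z)$, and it forces $p$ to be the unprimed track.
Under it, $\dia{\prec}\chi=\dia R(\neg p\wedge\chi)\vee\dia{R'}(p\wedge\chi)$ is the diamond of the order of $z$.
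For singletons $q$ and $q'$, the formula
$$\dia U(q\wedge\dia{\prec}q'\wedge\neg\dia{\prec}\dia{\prec}q')$$
says that $q'$ immediately follows $q$.
Likewise, $\neg\dia U\dia{\prec}q$ says that $q$ is the first position, and $\dia U(q\wedge\neg\dia{\prec}\top)$ says that it is the last.
So, for each forbidden factor, there is a formula that is satisfiable in $D(z)$ exactly when the factor occurs.
The conjunction of $\theta$ with the negations of these formulas corresponds to $A_c$.
\end{proof}

\section{Actions of $\Z^2$}\label{sec:actions}

The preceding classes rely on the absence of infinite paths, and they are not elementary.
In this section, we treat an elementary class.
Let $\C_{\Z}$ consist of the non-empty sets with an action of $\Z^2$, given by the generators $H,V$ and their inverses $H^-,V^-$.
It is defined by
\begin{equation}\label{eq:action}
\dia R\top,\qquad p\to[R][R^-]p,\qquad\dia H\dia Vp\to\dia V\dia Hp,
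\end{equation}
where $R$ ranges over the four relations and $R^-$ is the opposite one.
That such grids, with the universal modality, have an undecidable satisfiability problem was shown by Hemaspaandra~\cite{Hem}.
We show that modal definability is nevertheless decidable.

Fix $q\geq1$.
Put $r=(q+1)(2\cdot3^q+2)^2$ and $K=\{-r,\ldots,r\}^2$.
For a subgroup $G$ of $\Z^2$, let $G^*$ be the subgroup generated by $G\cap K$.
Let $X^*$ be obtained from an action $X$ by replacing each orbit $\Z^2/G$ with $\Z^2/G^*$.

\begin{lemma}\label{lem:star}
$X\equiv_qX^*$.
\end{lemma}
\begin{proof}
It suffices to treat one orbit $\Z^2/G$.
If $G$ has index at most $r$, then it has generators $(a,0)$ and $(b,d)$ with $0\leq b<a$, $d\geq1$ and $ad\leq r$.
In that case $G^*=G$.
Otherwise, both orbits have more than $r$ points.
Since $G\cap K=G^*\cap K$, the quotient map $\Z^2/G^*\to\Z^2/G$ is injective on balls of radius $3^q+1$.
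So all pointed balls of radius $3^q$ in the two orbits are isomorphic, and Hanf's theorem applies.
\end{proof}

Let $\mathcal G$ be the finite set of subgroups generated by subsets of $K$.
An action is {\it $n$-standard} if its orbits have the form $\Z^2/G$ with $G\in\mathcal G$, each occurring at most $n$ times.
Maps between actions are understood to be equivariant.

\begin{lemma}\label{lem:chi}
For every $q$-standard $Y$, there is a $U$-formula $\chi_Y$ that is satisfiable in an action $X$ if and only if $X^*$ maps onto $Y$.
\end{lemma}
\begin{proof}
Let $\Z^2/G_1,\ldots,\Z^2/G_l$ be the orbits of $Y$.
The orbit $\Z^2/G^*$ maps onto $\Z^2/G_j$ if and only if $G\cap K\subseteq G_j$.
This means that no $g\in K\setminus G_j$ fixes a point of $\Z^2/G$.
Hence $X^*$ maps onto $Y$ if and only if $X$ splits into non-empty invariant sets $p_1,\ldots,p_l$ such that no $g\in K\setminus G_j$ fixes a point of $p_j$.

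A permutation has no fixed point if and only if its domain has a $3$-colouring in which every point differs in colour from its image: colour each cycle and each infinite orbit separately.
Let $\chi_Y$ describe the partition $p_1,\ldots,p_l$ together with such a colouring of $p_j$ for each $j$ and each $g\in K\setminus G_j$.
\end{proof}

\begin{proposition}\label{prop:Z}
For $\C_{\Z}$, the theory and $\MD$ are decidable, and $\FD$ is undecidable.
\end{proposition}
\begin{proof}
Let $A$ have depth at most $q$.
For $n\geq q$, let $X^{(n)}$ be obtained from $X^*$ by discarding all but $n$ orbits of each type that occurs more than $n$ times.
Then $X^{(n)}$ is $n$-standard, it is an image of $X^*$, and $X^{(n)}\equiv_qX$.
There are finitely many $n$-standard actions, and each is effectively interpretable in Presburger arithmetic.
So the theory is decidable.

Put $e=q|\mathcal G|$.
We claim that $A$ is modally definable if and only if no $e$-standard model of $A$ maps onto a $q$-standard model of $\neg A$.
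This condition is decidable, since the existence of such a map depends only on inclusions between members of $\mathcal G$.
It is necessary, because equivariant maps are bounded morphisms.

Suppose that it holds.
Let $\varphi$ be the conjunction of the $\neg\chi_Y$ for all $q$-standard $Y$ with $Y\not\models A$.
If $X\not\models A$, then $Y=X^{(q)}$ is such an action, and $X\not\models\varphi$ by Lemma~\ref{lem:chi}.
Conversely, if $X\not\models\varphi$, then $X^*$ maps onto some such $Y$.
As $Y$ has at most $e$ orbits, we can retain a preimage of each of them when forming $X^{(e)}$.
So $X^{(e)}$ maps onto $Y$.
By the condition, $X^{(e)}\not\models A$, and hence $X\not\models A$.
Thus $\varphi$ corresponds to $A$.

For a set $\tau$ of tiles, let $\varphi_\tau=\neg(\tile_\tau\wedge[U](p\leftrightarrow\neg\dia Hp))$.
A tiling of any action pulls back to a tiling of $\Z^2$.
So, if $\tau$ does not tile $\Z^2$, then $\varphi_\tau$ is valid throughout $\C_{\Z}$ and has a correspondent.
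If $\tau$ tiles $\Z^2$, then $\varphi_\tau$ fails in $\Z^2$, but it is valid in $(\Z/n\Z)^2$ for every odd $n$.
For $n>r$, these two actions are $\equiv_q$-equivalent by Lemma~\ref{lem:star}.
As $q$ was arbitrary, $\varphi_\tau$ has no correspondent.
\end{proof}

\section{Cubes of ordinals}\label{sec:cubes}

In this section, we make first-order definability as hard as possible.
The use of frame validity to capture second-order logic goes back to Thomason~\cite{Th2}.
Here it has to be done in structures whose first-order theory is decidable.

Let $\alpha>0$ be an ordinal and let $P\subseteq\alpha$.
The {\it cube} of $(\alpha,P)$ is the set $\alpha^3$ with the predicate $\{s:s_1\in P\}$ and with all binary relations defined by quantifier-free formulas in the order of $\alpha$.
Up to equivalence over linear orders, there are finitely many such formulas.
Let $\C_\infty$ be the class of all cubes.

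\begin{lemma}\label{lem:cube}
$\C_\infty$ is a $U$-class.
Let $\theta$ be a three-variable sentence in $<$, $P$ and further relation symbols of arity at most $2$.
One can compute a $U$-formula that is valid in the cube of $(\alpha,P)$ if and only if $\theta$ holds in $(\alpha,<,P)$ under all interpretations of the further symbols.
\end{lemma}
\begin{proof}
Among the relations are the lexicographic order $\prec$, its converse $\succ$, and the relations $O_{ij}$ and $E_{ij}$ given by $s_i\leq t_j$ and by $s_i=t_j$.
Require that $\prec$ be transitive, that $\succ$ be its converse and have no infinite path or cycle, and that $\dia Up\to p\vee\dia{\prec}p\vee\dia{\succ}p$.
Then $\prec$ is a well-order, and $\dia Uq\wedge[U](q\to[\prec]\neg q)$ characterizes singletons.
We may therefore impose the following universal conditions.
\begin{itemize}
\item Setting $(s,i)\leq(t,j)$ when $sO_{ij}t$ defines a total preorder on $X\times\{1,2,3\}$.
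\item Equality and each relation are given by their defining formulas, evaluated in this preorder.
\item Whether $s$ satisfies the predicate depends only on the class of $(s,1)$.
\end{itemize}
Now $X$ embeds in $\Lambda^3$, where $\Lambda$ is the linear order obtained as the quotient of the preorder.
The axioms
$$\dia Up_1\wedge\dia Up_2\wedge\dia Up_3\to\dia U(\dia{E_{1i}}p_1\wedge\dia{E_{2j}}p_2\wedge\dia{E_{3l}}p_3),$$
for $i,j,l\in\{1,2,3\}$, make the embedding surjective.
Since $\prec$ is a well-order, so is $\Lambda$.
Hence $X$ is a cube, and every cube meets all the conditions.

For the second assertion, regard a point as an assignment to $x_1,x_2,x_3$.
Translate $\exists x_i$ by the diamond of ``equal outside coordinate $i$''.
The atoms $x_i<x_j$, $x_i=x_j$ and $P(x_i)$ have variable-free translations.
Translate $B(x_i,x_j)$ by $\dia Jp_B$, where $J$ is the graph of $s\mapsto(s_i,s_j,s_j)$, and treat unary symbols likewise.
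\end{proof}

\begin{proposition}\label{prop:cube}
For $\C_\infty$, the theory and $\MD$ are decidable.
Validity in full second-order logic is many-one reducible to $\FD(\C_\infty)$.
\end{proposition}
\begin{proof}
A sentence about a cube is effectively a sentence about $(\alpha,<,P)$.
By the L\"owenheim--Skolem theorem, it holds in all cubes as soon as it holds in the countable ones.
The MSO theory of countable linear orders is decidable~\cite{Rabin}, and hence so is $\Th(\C_\infty)$.
Over linear orders with unary predicates, every sentence is equivalent to a three-variable sentence~\cite{IK}.
By Lemma~\ref{lem:cube}, every sentence is therefore modally definable.

Let $\Phi$ be a second-order sentence.
By quantifying its non-logical symbols universally, we may assume that it has none.
We begin with a standard reduction; compare~\cite{Vaa}.
Let $\Psi$ be the following statement about a binary relation $\in$.
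The axioms of extensionality, pairing, union, power set and infinity hold; foundation and separation hold for every subset $Q$ of the domain; and some non-empty set falsifies $\Phi$.
It has the form $\forall Q\,\theta({\in},Q)$ with $\theta$ first-order.
A model of these set-theoretic axioms is isomorphic to a transitive set that is closed under true power sets.
It is thus uncountable and evaluates $\Phi$ correctly.
Every $V_\beta$ with $\beta>\omega$ a limit ordinal satisfies the axioms.
So $\Psi$ has no model if $\Phi$ is valid, and otherwise it has models, all of them uncountable.

Order $\alpha\times\alpha$ first by the maximum and then lexicographically.
If $\alpha$ is an infinite cardinal, there is a unique order isomorphism $z\mapsto(F(z),G(z))$ from $\alpha$ onto $\alpha\times\alpha$.
Let $\pi(F,G)$ be the first-order sentence saying that $F$ and $G$ form such an isomorphism.
Then $P$ codes the relation $\{(F(z),G(z)):z\in P\}$, and every binary relation on $\alpha$ has a code.
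Let $\theta'$ be $\theta$ with $\in$ replaced by this relation.
Consider the condition
\begin{equation}\label{eq:cond}
\alpha\text{ is an infinite cardinal, and }\forall F\,\forall G\,\forall Q\,(\pi\to\theta').
\end{equation}

Its first half says that $\alpha$ has no greatest element and that no function maps a proper initial segment onto $\alpha$.
This takes three variables and one universally quantified binary relation.
The second half can also be written with three variables, by Tarski's pairing method~\cite{TG}.
Indeed, three variables suffice to say that $F$ and $G$ are functions and that $z\mapsto(F(z),G(z))$ is onto $\alpha\times\alpha$.
Under this hypothesis, every sentence with at most binary relations is effectively equivalent to a three-variable one.
One variable holds the stack of the values chosen so far, a quantifier pushes a value onto it, and atoms are read through compositions of $F$ and $G$.

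By Lemma~\ref{lem:cube}, we can compute a $U$-formula $\varphi$ expressing (\ref{eq:cond}).
It is valid in the cube of $(\alpha,P)$ exactly when $\alpha$ is an infinite cardinal and $P$ codes a model of $\Psi$.
If $\Phi$ is valid, then $\varphi$ is valid in no cube, so it has a correspondent.
Otherwise, $\varphi$ is valid in some cube and in no countable cube.
By the L\"owenheim--Skolem theorem, it then has no correspondent.
\end{proof}

\section{Computability of the three problems}\label{sec:main}

We now return to logics with one modality.

\begin{theorem}\label{thm:eight}
For every $\mathcal P\subseteq\{\FD,\MD,\CO\}$, there is a finitely axiomatizable normal modal logic $\LL$ such that $\Th(\Fr(\LL))$ is decidable and, of the three problems, exactly those in $\mathcal P$ are undecidable for $\Fr(\LL)$.
\end{theorem}
\begin{proof}
Start from the $U$-class consisting of one point with no relations, for which all three problems are decidable.
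Using Lemma~\ref{lem:sum}, add those of $\C_{\FD}$, $\C_{\MD}$ and $\C_{\CO}$ whose index is in $\mathcal P$.
By Propositions~\ref{prop:CO}, \ref{prop:FD} and~\ref{prop:MD}, the resulting class has a decidable theory, and exactly the problems in $\mathcal P$ are undecidable for it.
Apply Proposition~\ref{prop:transfer}.
\end{proof}

The case $\mathcal P=\{\FD\}$ refutes the conjecture of~\cite{BT25}, even under the additional assumption that correspondence is decidable.

\begin{theorem}\label{thm:sahlqvist}
There is a logic $\LL$, axiomatized by finitely many Sahlqvist formulas, such that $\MD(\Fr(\LL))$ is decidable and $\FD(\Fr(\LL))$ is undecidable.
In particular, $\LL$ is canonical and $\Fr(\LL)$ is defined by one sentence.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:transfer} to $\C_{\Z}$ and use Proposition~\ref{prop:Z}.
Each axiom of $\LL_0$, and the translation of each formula in~(\ref{eq:action}), can be written as an implication of the following kind.
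Its antecedent is built by $\wedge$ and $\Diamond$ from variables and variable-free formulas, and its consequent is positive in all variables.
Such implications are Sahlqvist formulas, and the last assertion is Sahlqvist's theorem~\cite{BRV}.
\end{proof}

\begin{theorem}\label{thm:gap}
For every finitely axiomatizable logic $\LL$, the problem $\FD(\Fr(\LL))$ is many-one reducible to validity in full second-order logic.
There is such a logic for which the converse reduction also holds, while $\MD(\Fr(\LL))$ is decidable.
\end{theorem}
\begin{proof}
A formula $\varphi$ has no correspondent if and only if, for every $q$, there are two $\equiv_q$-equivalent frames of $\LL$ of which exactly one validates $\varphi$.
A second-order sentence, computable from $\varphi$, says that its domain carries a copy of $\N$ and a sequence of such pairs indexed by it, together with back-and-forth systems witnessing the equivalences.
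The negation of this sentence is valid exactly when $\varphi$ has a correspondent.
The second assertion follows from Propositions~\ref{prop:transfer} and~\ref{prop:cube}.
\end{proof}

The quadrant also separates the existence of correspondents from their computation.

\begin{corollary}
There is a finitely axiomatizable logic $\LL$ with $\Th(\Fr(\LL))$ decidable such that every modal formula has a correspondent in $\Fr(\LL)$, but no algorithm computes a correspondent from the formula.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:transfer} to $\C_{\CO}$.
Every modal formula has a correspondent by Proposition~\ref{prop:CO}.
An algorithm producing one, combined with the decision procedure for the theory, would decide $\CO(\Fr(\LL))$.
\end{proof}

\section{Conclusion}

Among finitely axiomatizable modal logics, the status of any two of the three problems says nothing about the third.
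The agreement between modal definability, correspondence and first-order validity found in~\cite{BT25} therefore does not extend from the Euclidean logics to all logics.

Our examples leave three questions open.
First, the logics of Theorem~\ref{thm:eight} with $\mathcal P\neq\emptyset$ have non-elementary classes of frames.
Which of the eight patterns occur for Sahlqvist logics?
Second, our codes are not transitive.
Does the conjecture of Balbiani and Tinchev hold for the finitely axiomatizable extensions of $\mathbf{K4}$?
Third, which triples of Turing degrees can the three problems have for a finitely axiomatizable logic?

\end{document}
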